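\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\il}{i_\lambda}
\newcommand{\dg}{\operatorname{d}_g}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Sharp asymptotics for random waves]{Sharp asymptotics for critical radii and suprema of random waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the embedding of a compact $d$-dimensional Riemannian manifold by its Laplace eigenfunctions of frequency at most $\lambda$. Feng, Yao and Adler proved that its critical radius converges to an infimum of Bessel expressions, and deduced logarithmic tail asymptotics for the suprema of random waves at very high levels. We evaluate the limit, which is $\sqrt{(d+4)/(3(d+2))}$ for $d\ge3$, and prove convergence at the rate $1/\lambda$, which is optimal for every $d\geq2$. We then find the excursion probability at all levels, up to a factor $1+O(\lambda^{-c})$, under both the spherical and the Gaussian ensemble. This gives a Gumbel law for the sup norm. Finally, we find the exact exponential order of the error in the tube formula beyond the critical radius. The asymptotics extend to short spectral windows, with no assumption on the geodesic flow.
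\end{abstract}

\maketitle

\section{Introduction}

Random combinations of Laplace eigenfunctions are the standard model for high-energy states on a manifold, and one of the first things to ask about them is how large they get. The tube method turns this into a question about the shape of a deterministic submanifold of a sphere of high dimension.

Throughout, $(M,g)$ is a smooth, closed, connected Riemannian manifold of dimension $d$ and volume $1$, and $\{\varphi_n\}$ is a real orthonormal basis of $L^2(M)$ with $\Delta_g\varphi_n=-\lambda_n^2\varphi_n$. We use the frequencies $\lambda_n$ in a window $[\lambda-w,\lambda]$, where
\begin{equation}\label{window}
w_0\le w\le\lambda,\qquad\text{and } w=\lambda \text{ if } d=1 .
\end{equation}
Here $w_0$ is a large constant depending only on $(M,g)$. Some such restriction is needed, since narrow windows on a round sphere can be empty. We call $w=\lambda$ the \emph{full window}. Let $k=k_\lambda$ be the number of frequencies in the window, and put
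\[
K_\lambda(x,y)=\sum_{\lambda-w\le\lambda_n\le\lambda}\varphi_n(x)\varphi_n(y),\qquad
\Phi_\lambda=\sum_{\lambda-w\le\lambda_n\le\lambda}b_n\varphi_n .
\]
Let $\xi$ be a standard Gaussian vector in $\R^k$. The random wave $\Phi_\lambda$ is under the \emph{spherical ensemble} if $b=\xi/\|\xi\|$, and under the \emph{Gaussian ensemble} if $b=\xi/\sqrt k$. We are interested in the excursion set, the excursion probability and the expected Euler characteristic,
\begin{gather*}
A_\lambda(t)=\Big\{x\in M:\ \frac{\Phi_\lambda(x)}{\sqrt{K_\lambda(x,x)}}\ge t\Big\},\\
Q_\lambda(t)=\PP\{A_\lambda(t)\ne\emptyset\},\qquad T_\lambda(t)=\E\chi(A_\lambda(t)).
\end{gather*}

Our starting point is the work of Feng, Yao and Adler \cite{FYA} on the full window. They showed that the critical radius of the eigenfunction embedding has a positive limit depending only on $d$. The limit is given as an infimum, which is not evaluated, and there is no rate of convergence. By Weyl's tube formula they deduced that $k^{-1}\log Q_\lambda(\cos\theta)\to\log\sin\theta$ under the spherical ensemble, for $\theta$ below the critical radius. These levels are of order $1$, whereas the supremum is typically of order $\sqrt{\log\lambda/k}$. They left the Gaussian ensemble as an open question. Our aim is to find the value of the limit and the speed of convergence, and to describe $Q_\lambda$ at every level.

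Some remarks on earlier work are in order. The tube method is developed in \cite{JJ,S1,TK02}, and the accuracy of the approximation of $Q$ by $T$ for a fixed Gaussian field is the subject of \cite{TTA}; see also \cite{AT,AW}. Critical radii of eigenfunction maps were first studied on round spheres \cite{FA,FXA}. Burq and Lebeau \cite{BL} proved that the sup norm of a random wave has order $\sqrt{\log\lambda}$, and Canzani and Hanin \cite{CH} gave another proof of the upper bound. Gumbel and Poisson limits are known for locally stationary Gaussian fields on growing manifolds \cite{QP} and for smooth stationary fields \cite{BH}.

Section \ref{s:main} states the results, and Section \ref{s:weyl} collects the spectral estimates. Section \ref{s:local} deals with the local geometry of the embedding, Section \ref{s:radius} with its critical radius, and Section \ref{s:exc} with the excursion probability. Unless stated otherwise, the positive constants $c,C$ and all implied constants depend only on $(M,g)$.

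\section{Main results}\label{s:main}

\subsection{The embedding and its critical radius}
Define $\il:M\to S^{k-1}\subset\R^k$ and the associated functions by
\begin{gather*}
\il(x)=K_\lambda(x,x)^{-1/2}\big(\varphi_n(x)\big)_{\lambda-w\le\lambda_n\le\lambda},\\
P(x,y)=\ip{\il(x)}{\il(y)},\qquad f_v(x)=\ip{v}{\il(x)}\quad(v\in\R^k).
\end{gather*}
Thus $A_\lambda(t)=\{f_b\ge t\}$. Let $g_\lambda$ be the metric induced by $\il$, let $dV_\lambda$ be its volume measure, and let $V_\lambda$ be its total volume.

Let $\mathcal T_x\subset\R^k$ be the tangent space of $\il(M)$ at $\il(x)$, and let $N_x$ be the orthogonal projection onto $(\R\il(x)\oplus\mathcal T_x)^\perp$. Put
\[
\nu_x(y)=\frac{N_x\il(y)}{1-P(x,y)},\qquad y\neq x .
\]
The critical radius of a submanifold is the supremum of the radii of the tubes in which every point has a unique nearest point on the submanifold. Write $r_\lambda$ for the critical radius of $\il(M)$ in $\R^k$, and $\rho_\lambda$ for that in $S^{k-1}$. In our notation the standard formulas \cite{Fed,JJ,TK02} read
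\begin{equation}\label{reach}
r_\lambda^{-2}=1+\sup_{x\ne y}\|\nu_x(y)\|^2,\qquad \cot\rho_\lambda=\sup_{x\ne y}\|\nu_x(y)\| .
\end{equation}
In particular $r_\lambda=\sin\rho_\lambda$.

\subsection{The limiting kernel}
Put $\kappa=1-w/\lambda$. Let $\sigma_\kappa$ be the uniform probability measure on $\{p\in\R^d:\kappa\le|p|\le1\}$. For $d\ge2$ we also allow $\kappa=1$, the uniform measure on the unit sphere. Define
\[
B(u)=\int\cos(up_1)\,d\sigma_\kappa(p),\qquad \beta=\max\{B(u):u>0,\ B'(u)=0\},
\]
and
\[
m_2=-B''(0)=\frac{1-\kappa^{d+2}}{(d+2)(1-\kappa^d)},\qquad
m_4=B^{(4)}(0)=\frac{3(1-\kappa^{d+4})}{(d+2)(d+4)(1-\kappa^d)},
\]
the fractions being read as limits when $\kappa=1$. With
\[
\mathcal B_d(u)=\Gamma(\tfrac d2+1)(2/u)^{d/2}J_{d/2}(u),
\]
we have $B=\mathcal B_d$ for $\kappa=0$ and $B=\mathcal B_{d-2}$ for $\kappa=1$. We write $j_{a,n}$ for the $n$-th positive zero of the Bessel function $J_a$.

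\subsection{Main results}
The first theorem sharpens \cite[Theorem 2.2]{FYA} and extends it to all windows.

\begin{thm}\label{t:radius}
Under \eqref{window} the map $\il$ is an embedding, and
\[
r_\lambda=R_d(\kappa)+O(1/w),\qquad R_d(\kappa):=\min\Big\{\frac{m_2}{\sqrt{m_4}},\ \sqrt{\frac{1-\beta}2}\Big\}.
\]
For the full window, $r_\lambda=R_d(0)+O(1/\lambda)$, where
\begin{equation}\label{values}
R_d(0)=\begin{cases}
\sqrt{(1-\mathcal B_1(j_{3/2,2}))/2}=0.6601\ldots,& d=1,\\[3pt]
\sqrt{(1-\mathcal B_2(j_{2,2}))/2}=0.6839\ldots,& d=2,\\[3pt]
\sqrt{\dfrac{d+4}{3(d+2)}},& d\ge3 .
\end{cases}
\end{equation}
If $w\to\infty$ and $w=o(\lambda)$, then $r_\lambda\to R_d(1)$. This number is $R_{d-2}(0)$ for $d\ge3$, and $\sqrt{(1-J_0(j_{1,2}))/2}=0.5915\ldots$ for $d=2$.
\end{thm}

So for the full window and $d\ge3$, the upper bound given by the curvature \cite[Theorem 2.1]{FYA} is the true limit. For $d\le2$ it is not, and the limit is set by pairs of points about one wavelength apart. The rate for the full window cannot be improved, even for metrics arbitrarily close to the round one.

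\begin{thm}\label{t:optimal}
Let $d\ge2$. Let $\psi$ be smooth and positive on $(0,\pi)$ and equal to $\sin$ near both endpoints, with $\psi\le\sin$ and $\psi\not\equiv\sin$. Give $S^d$ the metric $ds^2+\psi(s)^2g_{S^{d-1}}$, scaled to unit volume. Then, for the full window,
\[
\limsup_{\lambda\to\infty}\lambda\big(R_d(0)-r_\lambda\big)>0 .
\]
\end{thm}

We turn to the excursion probability. The next theorem is a precise form of the Poisson clumping heuristic \cite{Ald}. Its error is relative, and uniform in the level.

\begin{thm}\label{t:all}
There are $c,u_0>0$ such that, under both ensembles, as $\lambda\to\infty$,
\begin{equation}\label{poisson}
Q_\lambda(t)=\big(1+O(\lambda^{-c})\big)\big(1-e^{-T_\lambda(t)}\big),
\end{equation}
uniformly over the windows \eqref{window} and all $t\ge u_0/\sqrt k$. For smaller $t$ we have $Q_\lambda(t)=1-O(\lambda^{-c})$. Moreover $V_\lambda=m_2^{d/2}\lambda^d(1+O(1/w))$ and, for $t\ge u_0/\sqrt k$,
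\begin{equation}\label{Tasym}
T_\lambda(t)=\Big(1+O\Big(\frac1{kt^2}\Big)\Big)\frac{V_\lambda(\sqrt k\,t)^{d-1}}{(2\pi)^{(d+1)/2}}\times
\begin{cases}(1-t^2)_+^{(k-d-1)/2}&\text{(spherical)},\\ e^{-kt^2/2}&\text{(Gaussian)}.\end{cases}
\end{equation}
\end{thm}

At a fixed level $t>0$ this says that $Q_\lambda(t)$ is asymptotic to the right side of \eqref{Tasym}. Taking logarithms, we obtain \cite[Theorem 2.3]{FYA} without its restriction on $\theta$, together with the answer to the question on the Gaussian ensemble raised there.

\begin{cor}\label{c:ld}
For the full window, every $\theta\in(0,\pi/2)$ and every $t>0$,
\[
\frac{\log Q_\lambda(\cos\theta)}{\lambda^d}\to\frac{\log\sin\theta}{(4\pi)^{d/2}\Gamma(\frac d2+1)},\qquad
\frac{\log Q_\lambda(t)}{\lambda^d}\to\frac{-t^2/2}{(4\pi)^{d/2}\Gamma(\frac d2+1)},
\]
under the spherical and the Gaussian ensemble respectively.
\end{cor}

At typical levels, the theorem gives the constant and the fluctuations in the estimate of \cite{BL}.

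\begin{cor}\label{c:gumbel}
Let $L_\lambda=\sqrt{2d\log\lambda}$. Under both ensembles, $\|\Phi_\lambda\|_\infty/L_\lambda\to1$ in probability if $w\to\infty$. If $w/\log\lambda\to\infty$, then for every $y\in\R$,
\[
\PP\Big\{L_\lambda\big(\|\Phi_\lambda\|_\infty-L_\lambda\big)-\log\frac{2m_2^{d/2}L_\lambda^{d-1}}{(2\pi)^{(d+1)/2}}\le y\Big\}\to e^{-e^{-y}} .
\]
\end{cor}

Under the spherical ensemble, $T_\lambda(\cos\theta)$ is the value that Weyl's tube formula predicts for $Q_\lambda(\cos\theta)$; see \cite{TK02}. The last theorem shows that this prediction stops being exact at the critical radius, and gives the size of its error from there on.

\begin{thm}\label{t:error}
Suppose that $w\to\infty$ and $\kappa\to\kappa_0$, and put $\rho=\arcsin R_d(\kappa_0)$.

\textup{(a)} Under the spherical ensemble, for large $\lambda$, the difference $T_\lambda(\cos\theta)-Q_\lambda(\cos\theta)$ is zero if $0<\theta<\rho$ and positive if $\rho<\theta<\pi/2$. In the second case
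\[
\lim_{\lambda\to\infty}\frac1k\log\big(T_\lambda(\cos\theta)-Q_\lambda(\cos\theta)\big)=\frac12\log\Big(1-\frac{\cos^2\theta}{\cos^2\rho}\Big).
\]

\textup{(b)} Under the Gaussian ensemble, for every $t>0$, we have $T_\lambda(t)>Q_\lambda(t)$ for large $\lambda$, and
\[
\lim_{\lambda\to\infty}\frac1k\log\big(T_\lambda(t)-Q_\lambda(t)\big)=-\frac{t^2}{2\cos^2\rho}.
\]
\end{thm}

For the full window and $d\ge3$, $\cos^2\rho=2(d+1)/(3(d+2))$. Exactness below the critical radius is classical, and the upper bounds follow the method of \cite{TK02,TTA}. The substance of the theorem is the matching lower bound, for which cancellation in the Euler characteristic has to be ruled out. Exact error asymptotics for certain fixed Gaussian fields, as the level tends to infinity, are discussed in the introduction of \cite{TTA}.

\section{The local Weyl law for a window}\label{s:weyl}

Let $E_\mu(x,y)=\sum_{\lambda_n\le\mu}\varphi_n(x)\varphi_n(y)$, and let $\omega_d$ be the volume of the unit ball of $\R^d$. We use H\"ormander's local Weyl law with derivatives \cite{H,X,G}, in the form recorded in \cite[Section 3]{FYA}. There is $\eta>0$, smaller than the injectivity radius, such that for $\mu\ge0$, $\dg(x,y)<\eta$ and fixed multi-indices $\alpha,\alpha'$,
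\begin{equation}\label{weyl}
\partial_x^\alpha\partial_y^{\alpha'}\Big[E_\mu(x,y)-\frac{\omega_d\mu^d}{(2\pi)^d}\mathcal B_d(\mu\dg(x,y))\Big]=O\big((1+\mu)^{d-1+|\alpha|+|\alpha'|}\big).
\end{equation}
For $\dg(x,y)\ge\eta$ the same bound holds for $\partial_x^\alpha\partial_y^{\alpha'}E_\mu$ itself.

Subtract these estimates at the two ends of the window. The main term becomes $k^*B(\lambda\dg(x,y))$, where $k^*=\omega_d(2\pi)^{-d}\lambda^d(1-\kappa^d)\asymp w\lambda^{d-1}$. Hence, if $w_0$ is large,
\begin{equation}\label{diag}
K_\lambda(x,x)=k^*(1+O(1/w)),\qquad k=k^*(1+O(1/w)),\qquad c\lambda\le k\le C\lambda^d ,
\end{equation}
and
\begin{equation}\label{Pweyl}
\partial_x^\alpha\partial_y^{\alpha'}\big[P(x,y)-B(\lambda\dg(x,y))\big]=O\big(\lambda^{|\alpha|+|\alpha'|}/w\big).
\end{equation}
The term $B$ is to be omitted when $\dg(x,y)\ge\eta$.

The function $B$ and its derivatives are bounded, and jointly continuous in $(u,\kappa)$. Also $|B(u)|<1$ for $u>0$. Finally, $B(u)$ and $B'(u)$ tend to $0$ as $u\to\infty$, uniformly in $\kappa$. For $d\ge2$ this follows from $B(u)=\int\mathcal B_{d-2}(u|p|)\,d\sigma_\kappa(p)$ and $\sigma_\kappa\{|p|\le\eps\}\le\eps^d$.

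It is convenient to express \eqref{Pweyl} through a model embedding. For $z\in\R^d$ let $\gamma(z)\in L^2(\sigma_\kappa)$ be the function $p\mapsto e^{\mathrm i\ip zp}$. The closed real span $\mathcal H$ of these functions is a real Hilbert space, and $\ip{\gamma(z)}{\gamma(z')}=B(|z-z'|)$. Identify $T_xM$ isometrically with $\R^d$, and put
\[
\iota_x(z)=\il(\exp_x(z/\lambda)).
\]
On bounded sets we have $\lambda^2\dg(\exp_x(z/\lambda),\exp_x(z'/\lambda))^2=|z-z'|^2+O(\lambda^{-2})$, with all derivatives. Since $B(u)$ is a smooth function of $u^2$, it follows that, for $z,z'$ in a fixed bounded set,
\begin{equation}\label{gram}
\ip{\partial^\alpha\iota_x(z)}{\partial^{\alpha'}\iota_x(z')}=\ip{\partial^\alpha\gamma(z)}{\partial^{\alpha'}\gamma(z')}+O(1/w).
\end{equation}

We need one global estimate as well:
\begin{equation}\label{L6}
\int_M f_v^6\,d\mathrm V_g\le C\lambda^{-d}\qquad\text{for all }v\in S^{k-1}.
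\end{equation}
For $d\ge2$, Sogge's theorem \cite{Sog} states that $\|F\|_6\le C(1+\mu)^{(d-1)/2-d/6}\|F\|_2$ when the frequencies of $F$ lie in $[\mu,\mu+1]$. Split our window into $O(w)$ such intervals. The Cauchy--Schwarz inequality gives $\|\sum v_n\varphi_n\|_6\le C\sqrt k\,\lambda^{-d/6}$, and \eqref{L6} follows from \eqref{diag}. For $d=1$ we simply use $\int f_v^6\le\int f_v^2\le C/k$.

\section{Local geometry of the embedding}\label{s:local}

\subsection{Estimates for the normal projection}
A point $x$ is critical for $f_v$ exactly when $v\perp\mathcal T_x$. In that case $f_v(y)=f_v(x)P(x,y)+\ip v{N_x\il(y)}$. This gives the identity, taken from \cite{TTA},
\begin{equation}\label{key}
f_v(x)-f_v(y)=(1-P(x,y))\big(f_v(x)-\ip v{\nu_x(y)}\big).
\end{equation}
We define $\nu_z(z')\in\mathcal H$ in the same way for the model embedding $\gamma$, and \eqref{key} holds there too. The vectors $\gamma(z)$ and $m_2^{-1/2}\partial_j\gamma(z)$, $1\le j\le d$, are orthonormal. Therefore $1+\|\nu_z(z')\|^2=h(|z-z'|)$, where
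\begin{equation}\label{hdef}
h(u)=\frac{2(1-B(u))-B'(u)^2/m_2}{(1-B(u))^2}.
\end{equation}
For a unit vector $e$, Taylor's formula shows that $\nu_z(z+ue)$ converges, as $u\to0$, to
\begin{equation}\label{nue}
\nu_z[e]:=\gamma(z)+m_2^{-1}\partial_e^2\gamma(z).
\end{equation}
With $h(0)=m_4/m_2^2$ and $h(\infty)=2$, the function $h$ is jointly continuous in $u\in[0,\infty]$ and $\kappa$.

\begin{lem}\label{l:local}
If $w_0$ is large enough, then the following hold.
\begin{enumerate}
\item[(i)] $\|\nabla^j\il\|\le C\lambda^j$ for $j\le3$, and $g_\lambda=m_2\lambda^2(g+O(1/w))$.
\item[(ii)] $-1+c\le P(x,y)\le1-c\min\{1,\lambda\dg(x,y)\}^2$.
\item[(iii)] $1+\|\nu_x(y)\|^2$ equals $h(\lambda\dg(x,y))+O(1/w)$ if $0<\dg(x,y)<\eta$, and equals $2+O(1/w)$ if $\dg(x,y)\ge\eta$.
\end{enumerate}
In particular $\il$ is an embedding, and $V_\lambda=m_2^{d/2}\lambda^d(1+O(1/w))$.
\end{lem}

\begin{proof}
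Part (i) follows from \eqref{gram} at $z=z'=0$. The lower bound in (ii) follows from \eqref{Pweyl} and the properties of $B$. Put $u=\lambda\dg(x,y)$.

If $u\ge1$, then $B(u)\le1-c$. The remaining claims then follow from \eqref{Pweyl}, (i) and the formula $\|N_x\il(y)\|^2=1-P^2-|d_xP|_{g_\lambda}^2$.

If $0<u\le1$, write $y=\exp_x(ue/\lambda)$ with $|e|=1$. Then
\[
\il(y)=\iota_x(0)+u\,\partial_e\iota_x(0)+u^2\zeta,\qquad \zeta=\zeta(u,e)=\int_0^1(1-s)\,\partial_e^2\iota_x(sue)\,ds .
\]
Consequently
\begin{equation}\label{blowup}
\frac{1-P(x,y)}{u^2}=-\ip{\iota_x(0)}\zeta,\qquad \nu_x(y)=\frac{N_x\zeta}{-\ip{\iota_x(0)}\zeta}.
\end{equation}
By \eqref{gram}, the Gram matrix of $\iota_x(0),\partial_1\iota_x(0),\dots,\partial_d\iota_x(0),\zeta$ is within $O(1/w)$ of the corresponding matrix for $\gamma$. The first quantity in \eqref{blowup} is therefore $(1-B(u))/u^2+O(1/w)\ge c$, which proves (ii). Moreover $\|\nu_x(y)\|^2$ is a rational function of this Gram matrix whose denominators are bounded below. This proves (iii).
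\end{proof}

\subsection{Two covering estimates}

\begin{lem}\label{l:net}
Let $x\in M$, let $U\subset M$ be a ball of radius $1/\lambda$, and let $\mathcal V$ be the image of $\il(U)$ or of $\nu_x(U\setminus\{x\})$ under an orthogonal projection of $\R^k$. Then the vectors of $\mathcal V$ have norm at most $C$, and $\mathcal V$ is covered by $C\eps^{-d}$ balls of radius $\eps$ for each $\eps\le1$. Moreover,
\[
\PP\Big\{\sup_{v\in\mathcal V}|\ip\xi v|>u\Big\}\le Ce^{-cu^2},\qquad u>0.
\]
\end{lem}

\begin{proof}
We use Lemma \ref{l:local}(i) and (ii). The map $\il$ is $C\lambda$-Lipschitz. On $\{y:\lambda\dg(x,y)\ge1\}$ the map $\nu_x$ is bounded and $C\lambda$-Lipschitz. On the rest of $M\setminus\{x\}$ it is, by \eqref{blowup}, a bounded $C$-Lipschitz function of $(u,e)\in(0,1]\times S^{d-1}$. This proves the first two claims. The last one follows from Dudley's entropy bound and the Borell--TIS inequality \cite[Chapters 1 and 2]{AT}.
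\end{proof}

\begin{lem}\label{l:sparse}
Let $\Pi$ be an orthogonal projection of $\R^k$ of rank at most $(d+1)^2$, and let $0<\eps\le1$. Then $\{y:\|\Pi\il(y)\|\ge\eps\}$ is covered by $C\eps^{-d-6}$ balls of radius $1/\lambda$.
\end{lem}

\begin{proof}
Take a maximal $1/\lambda$-separated subset, with $n$ points. The balls of radius $c\eps/\lambda$ around these points are disjoint, and $\|\Pi\il\|\ge\eps/2$ on them. By \eqref{L6},
\[
n(\eps/\lambda)^d\eps^6\le C\int_M\|\Pi\il\|^6\,d\mathrm V_g\le C\lambda^{-d}.\qedhere
\]
\end{proof}

\section{Critical radius}\label{s:radius}

\subsection{The limiting variational problem}
The critical radius of a compact submanifold is determined either by its curvature or by a bottleneck \cite{LSDR,Aam}. We give a direct proof of this dichotomy for the model embedding.

\begin{prop}\label{p:dich}
We have $0<\beta<1$ and
\[
H:=\sup_{u\ge0}h(u)=\max\Big\{\frac{m_4}{m_2^2},\ \frac2{1-\beta}\Big\}>2 .
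\]
\end{prop}

\begin{proof}
The function $B$ changes sign infinitely often. This is clear for $\kappa\in\{0,1\}$. Otherwise $d\ge2$ and $(1-\kappa^d)B(u)=\mathcal B_d(u)-\kappa^d\mathcal B_d(\kappa u)$. As $u\to\infty$, the amplitude of the second term is asymptotic to $\kappa^{(d-1)/2}<1$ times that of the first, which proves the assertion. Since $B(u)\to0$, the maximum defining $\beta$ is attained and lies in $(0,1)$.

At positive critical points of $B$ we have $h=2/(1-B)$, so $H$ is at least the stated maximum. Suppose that it is larger. Then $H=h(u_1)$ for some $u_1\in(0,\infty)$ with $B'(u_1)\ne0$. Rescale the variable $u$ so that $m_2=1$. Then $m_4=h(0)<H$.

Put $s=\sqrt{2(1-B)}$, so that $h=4(1-s'^2)/s^2$. Thus
\begin{equation}\label{ode}
s'^2\ge1-Hs^2/4\quad\text{on }(0,\infty),\qquad\text{with equality at }u_1 .
\end{equation}
It follows that $|s'|\ge|s'(u_1)|>0$ wherever $s\le s(u_1)$. If $s'(u_1)$ were negative, $s$ would reach $0$ at a finite point to the right of $u_1$, which is impossible. Hence $s'>0$ on $(0,u_1]$. Integrating \eqref{ode} gives $\arcsin(\sqrt H s(u_1)/2)\ge\sqrt Hu_1/2$. So $\sqrt Hu_1\le\pi$ and
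\[
H(1-B(u_1))\ge1-\cos(\sqrt Hu_1).
\]
On the other hand, $h'(u_1)=0$ and $B'(u_1)\ne0$ give $H(1-B(u_1))=1+B''(u_1)$. The curve $u\mapsto\partial_e\gamma(ue)$ moves on the unit sphere of $\mathcal H$ with speed $\sqrt{m_4}$, so
\[
-B''(u_1)=\ip{\partial_e\gamma(u_1e)}{\partial_e\gamma(0)}\ge\cos(\sqrt{m_4}\,u_1).
\]
Together these give $\cos(\sqrt Hu_1)\ge\cos(\sqrt{m_4}\,u_1)$, which contradicts $m_4<H$.
\end{proof}

\subsection{Proof of Theorem \ref{t:radius}}
Since $H>2=h(\infty)$ and $h$ is jointly continuous, the supremum $H$ is attained in a bounded interval independent of $\kappa$. If $w_0$ is large, this interval lies in $[0,\eta\lambda)$. Then \eqref{reach} and Lemma \ref{l:local}(iii) give $r_\lambda^{-2}=H+O(1/w)$. By Proposition \ref{p:dich}, this is the first assertion. We also see that $R_d$ is continuous in $\kappa$.

It remains to evaluate $R_d(0)$ and $R_d(1)$. For $d\ge0$ let $\beta_d$ be the value of $\beta$ for $B=\mathcal B_d$. We use the classical identities
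\[
\mathcal B_d'=-\frac{u\,\mathcal B_{d+2}}{d+2},\qquad
\mathcal B_d=\mathcal B_{d+2}+\frac{u\,\mathcal B_{d+2}'}{d+2},\qquad
\mathcal B_d''+\frac{d+1}u\mathcal B_d'+\mathcal B_d=0 .
\]
By the first, the positive critical points of $\mathcal B_d$ are the $j_{d/2+1,n}$. By the third, $\mathcal B_d^2+\mathcal B_d'^2$ decreases, and the critical values alternate in sign, starting with a negative one. Hence $\beta_d=\mathcal B_d(j_{d/2+1,2})$, and this is the maximum of $\mathcal B_d$ on $[j_{d/2+1,1},\infty)$. By the second identity, $\mathcal B_{d+2}=\mathcal B_d$ at the positive critical points of $\mathcal B_{d+2}$, which lie in this interval. So $\beta_{d+2}\le\beta_d$.

The tables in \cite[Chapters 9 and 10]{AS} give
\[
\beta_0=0.30011\ldots,\qquad\beta_1=0.12837\ldots,\qquad\beta_2=0.06448\ldots,\qquad j_{5/2,2}>9 .
\]
Since $\mathcal B_3(u)=3(\sin u-u\cos u)/u^3$, we have $\beta_3\le3\sqrt{82}/729<0.04$. It follows that $\beta_d<1/15$ for all $d\ge2$.

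For $B=\mathcal B_d$ we have $m_2^2/m_4=(d+4)/(3(d+2))$. If $d\ge3$, this is at most $7/15<(1-\beta_d)/2$. If $d\le2$, it is at least $1/2>(1-\beta_d)/2$. This proves \eqref{values}. It also gives the values of $R_d(1)$, because then $B=\mathcal B_{d-2}$. \qed

\subsection{Proof of Theorem \ref{t:optimal}}
Scaling the metric only rescales $\lambda$, so we work with $ds^2+\psi^2g_{S^{d-1}}$ itself. Let $o$ be the pole $s=0$, and let $e$ be a unit vector at $o$. We find a quantity that controls $r_\lambda$, whose term of order $1/\lambda$ has mean zero in $\lambda$ but jumps upwards at the zonal eigenvalues.

\smallskip
\emph{Step 1: the spectrum.} Choose eigenfunctions that are products of a function of $s$ and a spherical harmonic of degree $\ell$ on $S^{d-1}$. In normal coordinates at $o$, such a function vanishes to order $\ell$ and has parity $(-1)^\ell$. We call it zonal if $\ell=0$.

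Conjugate the radial operator by $\psi^{(d-1)/2}$. The result is the corresponding operator on $L^2(0,\pi)$ for the round sphere, plus the potential
\[
W_\ell=W_0+\ell(\ell+d-2)(\psi^{-2}-\sin^{-2}),
\]
where $W_0\in C_c^\infty(0,\pi)$ does not depend on $\ell$. The round operator has simple eigenvalues $n(n+d-1)$, $n\ge\ell$. Its normalized eigenfunctions $v_n$ satisfy $v_n^2\,ds\to ds/\pi$ weakly, by Darboux's formula \cite[Theorem 8.21.8]{Sz}. The spectral gaps grow linearly, so $W_\ell$ moves the eigenvalue $n(n+d-1)$ by $\int W_\ell v_n^2\,ds+O(1/n)$. For fixed $\ell$ the frequencies therefore satisfy
\[
\lambda_{n,\ell}^2=n(n+d-1)+c_0+c_1\ell(\ell+d-2)+o(1),\qquad c_1=\frac1\pi\int_0^\pi(\psi^{-2}-\sin^{-2})\,ds>0 .
\]
Put $\mu_n=\lambda_{n,0}$, and let $z_n$ be the value at $o$ of the corresponding zonal eigenfunction. We conclude that all the other eigenfunctions with frequency in $[\mu_n-\frac12,\mu_n]$ have degree $\ell\ge\ell_n$, where $\ell_n\to\infty$.

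\smallskip
\emph{Step 2: a lower bound for $r_\lambda^{-2}$.} If $d\ge3$, let $q(\lambda)$ be the limit of $\|\nu_o(\exp_o(se))\|^2$ as $s\to0$. Put $F_{jl}=\sum_{\lambda_n\le\lambda}\partial_e^j\varphi_n(o)\,\partial_e^l\varphi_n(o)$. By parity, the first derivatives of the vector $(\varphi_n)$ at $o$ are orthogonal to its value and to its second derivatives. So \eqref{blowup} gives
\begin{equation}\label{qform}
q(\lambda)=\frac{F_{00}F_{22}-F_{02}^2}{F_{11}^2}=\frac{F_{00}}{F_{11}^2}\,\min_{a\in\R}\sum_{\lambda_n\le\lambda}\big(\partial_e^2\varphi_n(o)-a\varphi_n(o)\big)^2 .
\end{equation}
We have $r_\lambda^{-2}\ge1+q(\lambda)$ and $q(\lambda)\to q_\infty:=R_d(0)^{-2}-1$.

If $d=2$, put $u_1=j_{2,2}$, $y_\lambda=\exp_o(u_1e/\lambda)$ and $q(\lambda)=P(o,y_\lambda)$. Then $q(\lambda)\to q_\infty:=\beta_2$. Since $\mathcal B_2'(u_1)=0$, the projection of $\il(y_\lambda)$ onto $\mathcal T_o$ has norm $O(1/\lambda)$. Hence $r_\lambda^{-2}\ge2/(1-q(\lambda))-O(\lambda^{-2})$.

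In both cases $\delta(\lambda):=\lambda(q(\lambda)-q_\infty)$ is bounded, and it suffices to show that $\limsup\delta(\lambda)>0$.

\smallskip
\emph{Step 3: the mean of $\delta$.} We claim that
\begin{equation}\label{meanzero}
\int_X^{2X}\delta(\lambda)\,d\lambda=o(X)\qquad\text{as }X\to\infty.
\end{equation}
If $d\geq3$, let $F(\mu)$ be one of the $F_{jl}$ in \eqref{qform}, at frequency $\mu$, and put $m=d+j+l$. If $d=2$, let $F(\mu)$ be $E_\mu(o,o)$, $E_\mu(o,y)$ or $E_\mu(y,y)$, where $y=\exp_o(ue/X)$ with $u$ fixed, and put $m=2$. Let $\mathcal R(\mu)=O((1+\mu)^{m-1})$ be the difference between $F(\mu)$ and its main term in \eqref{weyl}.

The transform $2t\int_0^\infty\mu e^{-t\mu^2}(\cdot)\,d\mu$ takes $E_\mu$ to the heat kernel, and takes its main term to $(4\pi t)^{-d/2}e^{-\dg^2/4t}$. The small-time expansion of the heat kernel is this Gaussian times $1+O(t+\dg^2)$, and may be differentiated term by term \cite[Chapter 2]{BGV}. For $t=t_0X^{-2}$, with $t_0>0$ fixed, the transform of $\mathcal R$ is therefore $O(X^{m-2})$. By uniqueness for the Laplace transform, the locally uniformly bounded functions $\tau\mapsto X^{1-m}\mathcal R(X\tau)$ tend weakly to $0$.

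For $d=2$ these functions are uniformly Lipschitz in $u$, by \eqref{weyl}. So the weak convergence on $[1,2]$ persists when we substitute $u=u_1/\tau$. Linearizing $q$, we see that $\delta(\lambda)$ is a fixed linear combination of the quantities $\lambda^{1-m}\mathcal R(\lambda)$, up to $O(1/\lambda)$. This proves \eqref{meanzero}.

\smallskip
\emph{Step 4: the jumps of $\delta$.} We claim that, uniformly for $\lambda\in[\mu_n-\frac12,\mu_n)$,
\begin{equation}\label{jump}
\delta(\mu_n)\ge\delta(\lambda)+cz_n^2n^{1-d}-o(1).
\end{equation}
Let $d\ge3$. By Step 1, passing from $\lambda$ to $\mu_n$ adds $z_n^2$ to $F_{00}$ and leaves $F_{11}$ unchanged. It does not decrease the minimum in \eqref{qform}. This gives \eqref{jump}.

Let $d=2$, and put $y=y_{\mu_n}$. Replacing $y_\lambda$ by $y$ changes $q(\lambda)$ by $O(n^{-2})$, because $\mathcal B_2'(u_1)=0$. The non-zonal eigenfunctions with frequency in $(\lambda,\mu_n]$ vanish at $o$. If $\vartheta$ is the angular variable, they contribute to $E_{\mu_n}(y,y)$ at most $\ell_n^{-2}\sum(\partial_\vartheta\varphi(y))^2$. Since $|\partial_\vartheta|=O(1/n)$ at $y$, this is $O(\ell_n^{-2}n)=o(n)$ by \eqref{weyl}. After rescaling, the radial equation of the zonal eigenfunction converges to Bessel's equation. Its value at $y$ is therefore $z_n(J_0(u_1)+o(1))$, and $J_0(u_1)=\mathcal B_2(u_1)=\beta_2$. As $z_n^2=O(n)$, we obtain
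\[
q(\mu_n)-q(\lambda)=\frac{z_n^2}{E_\lambda(o,o)}\Big(\beta_2-\beta_2\frac{1+\beta_2^2}2\Big)+o(1/n).
\]
The expression in parentheses is positive, so \eqref{jump} holds again.

\smallskip
Now suppose that $\limsup\delta\le0$. Then \eqref{meanzero} gives $\int_X^{2X}|\delta|=o(X)$. Average \eqref{jump} over $\lambda$, and sum over the $n$ with $[\mu_n-\frac12,\mu_n]\subset[X,2X]$. By \eqref{weyl}, $\sum z_n^2\asymp X^d$. We get $\sum\delta(\mu_n)\ge cX-o(X)$ for a sum with $O(X)$ terms, which is a contradiction. \qed

\section{The excursion probability}\label{s:exc}

\subsection{The tube formula in Kac--Rice form}\label{ss:kr}
For $v\perp\mathcal T_x$ let $D_x(v)$ be the determinant of $-\nabla^2f_v(x)$ in a $g_\lambda$-orthonormal frame $(e_j)$. Then
\[
D_x(v)=\det\big(f_v(x)\,\mathrm{Id}-S_x(v)\big),\qquad S_x(v)_{jl}=\ip v{N_x\nabla^2\il(e_j,e_l)},
\]
and the vectors $N_x\nabla^2\il(e_j,e_l)$ have bounded norm by Lemma \ref{l:local}(i). The map $(x,v)\mapsto v$, from the bundle $\{(x,v):v\perp\mathcal T_x\}$ to $\R^k$, has Jacobian $|D_x(v)|$. So, for measurable $G\ge0$, the area formula gives
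\begin{equation}\label{KR}
\E\sum_{x:\,df_\xi(x)=0}G(x,\xi)=(2\pi)^{-d/2}\int_M\E\big[|D_x(\xi_x)|\,G(x,\xi_x)\big]\,dV_\lambda(x),
\end{equation}
where $\xi_x$ is the projection of $\xi$ onto $\mathcal T_x^\perp$.

Almost surely $f_b$ is a Morse function, by Sard's theorem, and a given $t$ is a regular value, by \eqref{KR}. The maximizer is almost surely unique, since the convex function $v\mapsto\max f_v$ is differentiable almost everywhere and $\il$ is injective. By Morse theory, $\chi(A_\lambda(t))$ is the sum of $\operatorname{sgn}D_x(b)$ over the critical points in $A_\lambda(t)$. As in \cite{TTA}, it follows from \eqref{key} that
\begin{equation}\label{Y}
\big|\chi(A_\lambda(t))-\one\{A_\lambda(t)\ne\emptyset\}\big|\le Y(t),
\end{equation}
where $Y(t)$ is the number of critical points $x\in A_\lambda(t)$ with $\sup_y\ip b{\nu_x(y)}>t$.

\smallskip
\emph{Gaussian ensemble.} Write $\hat Q(u)=Q_\lambda(u/\sqrt k)$, $\hat T(u)=T_\lambda(u/\sqrt k)$ and $\xi^u=u\,\il(x)+N_x\xi$. By \eqref{KR}, the functions $\hat Q$ and $\hat T$ are absolutely continuous, with
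\begin{align}
-\hat T'(u)&=\frac{e^{-u^2/2}}{(2\pi)^{(d+1)/2}}\int_M\E D_x(\xi^u)\,dV_\lambda(x),\label{Tprime}\\
-\hat Q'(u)&=\frac{e^{-u^2/2}}{(2\pi)^{(d+1)/2}}\int_M\E\big[D_x(\xi^u)\one\{\max f_{\xi^u}\le u\}\big]\,dV_\lambda(x).\label{Qprime}
\end{align}
The second line is the Aza\"is--Wschebor formula for the density of the maximum \cite[Chapter 7]{AW}. In the expansion of the determinant, the terms of odd degree in $S_x$ have mean zero. So, for $u\ge1$,
\begin{equation}\label{Dmom}
\E D_x(\xi^u)=u^d(1+O(u^{-2})),\qquad \E D_x(\xi^u)^2\le Cu^{2d}.
\end{equation}
Integrating \eqref{Tprime} proves \eqref{Tasym} in the Gaussian case. If $u_0$ is large, we also get
\begin{equation}\label{dens}
0\le-\hat Q'(u)\le-C\hat T'(u),\qquad -\hat T'(u)\asymp u\hat T(u)\qquad(u\ge u_0/2).
\end{equation}

\smallskip
\emph{Spherical ensemble.} Use polar coordinates for $\xi_x$ in \eqref{KR}. With $v=N_x\xi/\|N_x\xi\|$ and $b^s=s\,\il(x)+\sqrt{1-s^2}\,v$, the expectation of $\sum_{df_b(x)=0}G(x,b)$ equals
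\begin{equation}\label{KRs}
\frac{\Gamma(\frac k2)}{\pi^{\frac{d+1}2}\Gamma(\frac{k-d-1}2)}\int_M\int_{-1}^1(1-s^2)^{\frac{k-d-3}2}\,\E\big[|D_x(b^s)|\,G(x,b^s)\big]\,ds\,dV_\lambda(x).
\end{equation}
The constant in front is $(k/2\pi)^{(d+1)/2}(1+O(1/k))$. The $j$-th moments of the entries of $S_x(v)$ are $O(k^{-j/2})$, so
\[
\E D_x(b^s)=s^d\big(1+O(1/(ks^2))\big)\qquad\text{for } s\ge k^{-1/2}.
\]
Integration by parts gives, for $u_0/\sqrt k\le t<1$,
\[
\int_t^1s^d(1-s^2)^{\frac{k-d-3}2}ds=\frac{t^{d-1}(1-t^2)^{\frac{k-d-1}2}}{k-d-1}\Big(1+O\Big(\frac1{kt^2}\Big)\Big).
\]
This proves \eqref{Tasym} in the spherical case. We also see that $|T_\lambda|\le\lambda^C$ everywhere, and that $T_\lambda(t)$ is nonnegative and nonincreasing for $\sqrt k\,t\ge u_0/2$.

\subsection{Proof of Theorem \ref{t:all}}\label{ss:all}
It remains to prove \eqref{poisson}. The assertion about smaller $t$ then follows by monotonicity, since $T_\lambda(u_0/\sqrt k)\asymp\lambda^d$.

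\smallskip
\emph{Step 1: the Gaussian ensemble.} Put $F=1-\hat Q$. We show that conditioning on a high critical point hardly changes the chance that the rest of the field stays below it. This is in the spirit of the Palm couplings used in Poisson approximation (cf.\ \cite{BH}), and it turns \eqref{Qprime} into a differential equation for $F$.

Define $u_*>u_0$ by $\hat T(u_*)=\log\lambda$. Then $u_*^2\sim2d\log\lambda$. Fix $u\ge u_*$ and $x\in M$. Let $\Pi$ be the orthogonal projection onto the span of $\il(x)$ and the first and second derivatives of $\il$ at $x$. The vector $\xi'=\xi-\Pi\xi$ is independent of $D_x(\xi^u)$. We claim that the three events
\begin{equation}\label{three}
\{\max f_\xi\le u\},\qquad\{\max f_{\xi'}\le u\},\qquad\{\max f_{\xi^u}\le u\}
\end{equation}
coincide outside an event of probability $O(\lambda^{-c})$.

Let $\eps=\lambda^{-c'}$, with $c'>0$ small, and let $U=\{y:\|\Pi\il(y)\|\ge\eps\}$. By \eqref{key}, for $y\ne x$ we have $f_{\xi^u}(y)\le u$ if and only if $\ip\xi{\nu_x(y)}\le u$. By Lemmas \ref{l:net} and \ref{l:sparse}, outside an event of probability at most $C\eps^{-d-6}e^{-cu^2}$,
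\[
\|\Pi\xi\|\le u\qquad\text{and}\qquad f_\xi,\ f_{\xi'},\ f_{\xi^u}\le u\ \text{ on }U .
\]
Assume that this holds. The vectors $\xi'-\xi$ and $\xi^u-\xi$ lie in the range of $\Pi$ and have norm at most $2u$. Hence $f_{\xi'}$ and $f_{\xi^u}$ are within $2u\eps$ of $f_\xi$ outside $U$. So the events \eqref{three} can disagree only if $|\max f_\xi-u|\le2u\eps$. By \eqref{dens} and \eqref{Tasym}, this has probability at most
\[
C\eps\sup\{s^2\hat T(s):s\ge u_*-1/u_*\}\le C\eps\log^2\lambda .
\]
Since $e^{-cu^2}\le\lambda^{-c}$, the claim follows once $c'$ is small enough.

In \eqref{Qprime}, replace the third event of \eqref{three} by the second, use independence, and then replace the second by the first. By the Cauchy--Schwarz inequality and \eqref{Dmom},
\[
\E\big[D_x(\xi^u)\one\{\max f_{\xi^u}\le u\}\big]=\big(F(u)+O(\lambda^{-c})\big)\,\E D_x(\xi^u).
\]
Thus $F'=-\hat T'\,(F+O(\lambda^{-c}))$ on $[u_*,\infty)$, that is, $(Fe^{\hat T})'=O(\lambda^{-c})\,(e^{\hat T})'$. Integrating from $u$ to $\infty$ gives
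\[
1-F(u)e^{\hat T(u)}=O(\lambda^{-c})\big(e^{\hat T(u)}-1\big).
\]
This is \eqref{poisson} for $u\ge u_*$. For $u_0/2\le u\le u_*$, monotonicity shows that both $\hat Q(u)$ and $1-e^{-\hat T(u)}$ are $1-O(\lambda^{-c})$.

\smallskip
\emph{Step 2: the spherical ensemble at high levels.} From now on $Q_\lambda$ and $T_\lambda$ refer to the spherical ensemble, and $u=\sqrt k\,t\ge u_0$. We apply \eqref{KRs} to $Y(t)$. The condition defining $Y(t)$ implies $\sup_y\ip v{\nu_x(y)}>t$. The norm $\|N_x\xi\|$ is independent of $v$, and exceeds $\sqrt k/2$ with probability at least $1/2$. So, by Lemma \ref{l:net}, the condition has probability at most $C\lambda^de^{-cu^2}$. Also $|D_x(b^s)|\le C$, while $\E D_x(b^s)\ge k^{-d/2}$ for $s\ge t$. Hence
\[
|T_\lambda(t)-Q_\lambda(t)|\le\E Y(t)\le\lambda^Ce^{-cu^2}T_\lambda(t).
\]
If $u\ge C_1\sqrt{\log\lambda}$, with $C_1$ large, then the right side is at most $T_\lambda(t)/\lambda$, and $T_\lambda(t)\le1/\lambda$. This gives \eqref{poisson} in that range.

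\smallskip
\emph{Step 3: the remaining levels.} Let $u_0\le u\le C_1\sqrt{\log\lambda}$. The norm and the direction of $\xi$ are independent, so $\hat Q(u)=\E Q_\lambda(u/\|\xi\|)$ and $\hat T(u)=\E T_\lambda(u/\|\xi\|)$. With $\delta=k^{-1/4}$, the ratio $\|\xi\|/\sqrt k$ lies in $[1-\delta,1+\delta]$ with probability $1-O(e^{-c\sqrt k})$. By monotonicity,
\[
\hat T((1+\delta)u)-\lambda^Ce^{-c\sqrt k}\le T_\lambda(t)\le\hat T((1-\delta)u)+\lambda^Ce^{-c\sqrt k},
\]
and the same holds with $Q$ in place of $T$. The additive errors are negligible, because $\hat T(u)\ge\lambda^{-C}$ and $k\ge c\lambda$. By \eqref{dens}, $\hat T((1\pm\delta)u)=(1+O(\delta\log\lambda))\hat T(u)$. Finally, multiplying $T>0$ by $1+O(\eps)$ multiplies $1-e^{-T}$ by $1+O(\eps)$. So \eqref{poisson} follows from Step 1. \qed

\begin{proof}[Proof of Corollary \ref{c:gumbel}]
Map two disjoint copies of $M$, regarded as infinitely far apart, into $S^{k-1}$ by $\il$ and $-\il$. The proofs of Lemmas \ref{l:net} and \ref{l:sparse}, and Sections \ref{ss:kr} and \ref{ss:all}, used only Lemma \ref{l:local}(i), the upper bound in Lemma \ref{l:local}(ii), \eqref{L6} and $c\lambda\le k\le C\lambda^d$. All of these hold for the doubled map, thanks to the lower bound in Lemma \ref{l:local}(ii). So Theorem \ref{t:all} holds for $\max|f_b|$, with $2V_\lambda$ in place of $V_\lambda$.

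Let $w\to\infty$, and let $\sqrt k\,t=L_\lambda+s/L_\lambda$ with $s=O(\log L_\lambda)$. In both ensembles the doubled expression \eqref{Tasym} is
\[
(1+o(1))\,2m_2^{d/2}(2\pi)^{-(d+1)/2}L_\lambda^{d-1}e^{-s}.
\]
This gives the stated limit law for $\sqrt k\max|f_b|$. By \eqref{diag},
\[
\|\Phi_\lambda\|_\infty=(1+O(1/w))\sqrt k\max|f_b|,
\]
and both assertions follow.
\end{proof}

\subsection{Excursion sets near the critical radius}
In the rest of the paper $w\to\infty$ and $\kappa\to\kappa_0$, and $\gamma$, $B$ and $m_2$ refer to $\kappa_0$. Then \eqref{gram} holds with error $o(1)$, and $\rho_\lambda\to\rho$. By Proposition \ref{p:dich}, the vectors $\nu_z(z')$ and $\nu_z[e]$ have norm at most $\cot\rho$, and one of them has norm exactly $\cot\rho$.

For $v\in\mathcal H$ we write $f_v=\ip v{\gamma(\cdot)}$. This function is smooth. It tends to $0$ at infinity, because $v$ is a limit of finite combinations of the $\gamma(z)$.

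\begin{lem}\label{l:model}
Let $v\in\mathcal H$ with $\|v\|\le\sec\rho$. Every critical point of $f_v$ in $\{f_v\ge1\}$ is a global maximum. Moreover:
\begin{enumerate}
\item[(a)] If $\max f_v>1$, there is exactly one such point, and it is nondegenerate.
\item[(b)] If $\max f_v=1$, at most one point of $\{f_v=1\}$ is degenerate, and the kernel of the Hessian there is a line. In particular $\{f_v=1\}$ is countable.
\end{enumerate}
\end{lem}

\begin{proof}
Let $z$ be critical, with $f_v(z)=s\ge1$. Then $v=s\gamma(z)+v'$, where $v'$ is normal and $\|v'\|\le\tan\rho$. So $\ip v{\nu_z(z')}\le1$, and \eqref{key} gives
\[
s-f_v(z')\ge(s-1)\big(1-B(|z-z'|)\big).
\]
This proves the first assertion and (a).

Now let $s=1$. The Hessian at $z$ is negative semidefinite, and \eqref{nue} gives $\partial_e^2f_v(z)=m_2(\ip{v'}{\nu_z[e]}-1)$. If this vanishes, then equality in the Cauchy--Schwarz inequality forces $v'=\tan^2\!\rho\;\nu_z[e]$. That is,
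\[
v(p)=e^{\mathrm i\ip zp}\big(\sec^2\rho-m_2^{-1}\tan^2\!\rho\;\ip ep^2\big).
\]
Suppose that the same formula holds with $(z',e')$ in place of $(z,e)$. The polynomial factors are real, and nonzero on a dense subset of the support of $\sigma_{\kappa_0}$. Hence $\ip{z-z'}p\in\pi\mathbb Z$ on this support. The support is connected and symmetric and contains the unit sphere, so $z=z'$. It then follows that $e=\pm e'$. Since nondegenerate maxima are isolated, (b) is proved.
\end{proof}

For $n\ge1$, let $\mathcal V_n$ be the set of vectors of norm at most $1$ that have the form $\sum_{j=1}^nc_j\il(x_j)$ with $|c_j|\le n$ and $x_j\in M$. The next lemma says that, slightly beyond the critical radius, the Euler characteristic still counts components.

\begin{lem}\label{l:contract}
For every $L>0$ there is $n$ such that the following holds for all large $\lambda$. If $a\in\R^k$ satisfies $\|a\|\le L$ and $\sup_{v\in\mathcal V_n}\ip av\le\sec\rho+1/n$, then every component of $\{f_a\ge1\}$ is contractible.
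\end{lem}

\begin{proof}
Suppose not. Then for every $n$ there is a counterexample $a_n$ at some frequency $\lambda\ge n$, with a point $x_n$ in a non-contractible component. Along a subsequence, the functions $F_n=\ip{a_n}{\iota_{x_n}(\cdot)}$ converge in $C^2_{\rm loc}(\R^d)$ to a function $F$ with $F(0)\ge1$.

If a finite combination $\sum c_j\gamma(z_j)$ has norm less than $1$, then $\sum c_j\iota_{x_n}(z_j)\in\mathcal V_n$ for large $n$, by \eqref{gram}. Hence $\sum c_jF(z_j)\le\sec\rho$. By the Riesz representation theorem, $F=f_v$ for some $v\in\mathcal H$ with $\|v\|\le\sec\rho$.

Choose a closed ball $\Omega$ such that $F<1/2$ outside its interior. For large $n$, the set $Z_n=\Omega\cap\{F_n\ge1\}$ misses $\partial\Omega$, and so has a non-contractible component.

Suppose that $\max F>1$. By Lemma \ref{l:model}(a), for large $n$ the function $F_n$ has only one critical point in $Z_n$, a nondegenerate maximum with value greater than $1$. Then $Z_n$ is a disc, which is a contradiction.

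Suppose that $\max F=1$. By Lemma \ref{l:model}(b), we can cover $\{F=1\}$ by the interiors of finitely many disjoint closed balls in $\Omega$, on each of which $\nabla^2F$ is negative definite on a fixed hyperplane $e^\perp$. Indeed, around the degenerate point, if there is one, take a small ball whose boundary misses the countable set $\{F=1\}$. Only finitely many points remain outside it. For large $n$, the Hessian of $F_n$ has the same property, and $Z_n$ lies in the interiors of the balls.

Inside one ball, $F_n$ is strictly concave on each slice parallel to $e^\perp$. So each nonempty slice of $Z_n$ is convex and contains a unique maximizer of $F_n$. This is the only critical point of $F_n$ on the slice, so by compactness it depends continuously on the slice. Moving linearly towards it retracts this part of $Z_n$ onto a set homeomorphic to a compact subset of $\R$. All components are therefore contractible, which is again a contradiction.
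\end{proof}

The last lemma shows that several components do occur just beyond the critical radius.

\begin{lem}\label{l:split}
For every $\delta>0$ there are a finite combination $v=\sum c_j\gamma(z_j)$ with $\|v\|<\sec\rho+\delta$ and a bounded open set $\Omega\subset\R^d$ with the following properties: $f_v<1$ on $\partial\Omega$, and $f_v>1$ at some point of $\Omega$ and at some point outside $\overline\Omega$.
\end{lem}

\begin{proof}
The conditions on $v$ are open, so it suffices to find $v\in\mathcal H$. Let $\nu$ be a vector $\nu_0(z)$ or $\nu_0[e]$ of norm $\cot\rho$, and put $v_0=\gamma(0)+\tan^2\!\rho\;\nu$. Then $\|v_0\|=\sec\rho$, and $0$ is a critical point of $f_{v_0}$ with value $1$. By Lemma \ref{l:model}, $\max f_{v_0}=1$ and $Z=\{f_{v_0}=1\}$ is countable.

If $Z\ne\{0\}$, take a ball $\Omega$ around $0$ whose boundary misses $Z$ and which leaves out a point of $Z$. Then $v=(1+\eps)v_0$ works for small $\eps>0$.

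If $Z=\{0\}$, then $\nu=\nu_0[e]$, since $\nu=\nu_0(z)$ would give $z\in Z$ by \eqref{key}. The kernel of the Hessian at $0$ is then $\R e$, so
\[
1-f_{v_0}(z)\ge c\min\{1,|z|^2\}\qquad(z\in e^\perp).
\]
Since $\nu$ is normal at $0$, we have $|f_\nu(z)|\le C\min\{1,|z|^2\}$. Put $v_1=v_0+\eps\nu$, with $\eps>0$ small. Then $f_{v_1}\le1$ on $e^\perp$ and outside a large ball. On the other hand, $0$ is a critical point of $f_{v_1}$ with value $1$, and $\partial_e^2f_{v_1}(0)=\eps m_2\cot^2\rho>0$. So $f_{v_1}(\pm se)>1$ for small $s>0$. Take for $\Omega$ a large half-ball with its flat side in $e^\perp$, and let $v=(1-\eps')v_1$ with $\eps'>0$ small.
\end{proof}

\subsection{Proof of Theorem \ref{t:error}}
Put $I(s)=-\frac12\log(1-s^2)$ for $0<s<1$ in the spherical case, and $I(s)=s^2/2$ for $s>0$ in the Gaussian case. Fix $t>0$ and put $s_0=t\sec\rho$. When $s_0$ is in the domain of $I$, we have to show that
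\[
T_\lambda(t)-Q_\lambda(t)=e^{-k(I(s_0)+o(1))}.
\]

\emph{Step 1: a large deviation bound.} For $x\in M$ let $\mathcal W_x$ be a subset of the unit ball of $\R^k$. Suppose that, for each fixed $\eps>0$, these sets have $\eps$-nets whose size is bounded by a polynomial in $\lambda$, uniformly in $x$. Then, for $s$ in the domain of $I$,
\begin{equation}\label{LD}
\E\,\#\Big\{x:\ df_b(x)=0,\ \sup_{v\in\mathcal W_x}\ip bv>s\Big\}\le e^{-k(I(s)-o(1))}.
\end{equation}
To see this, let $b_x$ be $\xi_x/\|\xi_x\|$ or $\xi_x/\sqrt k$, according to the ensemble. By \eqref{KR}, the left side is at most
\[
\lambda^C\sup_x\E\Big[\|b_x\|^d\,\one\Big\{\sup_{v\in\mathcal W_x}\ip{b_x}v>s\Big\}\Big].
\]
For a large constant $L$, the event $\|b_x\|>L$ contributes less than $e^{-kI(s)}$ to this expectation. Off this event, $\ip{b_x}v>s-\eps L$ for some $v$ in the net. For each such $v$ this has probability at most $e^{-k(I(s-\eps L)-o(1))}$. Since $\log\lambda=o(k)$, letting $\eps\to0$ gives \eqref{LD}.

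\smallskip
\emph{Step 2: the upper bound.} Let $\mathcal W_x$ consist of the vectors
\[
\cos\rho_\lambda\,\big(\il(x)+\tan^2\!\rho_\lambda\;\nu_x(y)\big),\qquad y\ne x.
\]
They have norm at most $1$ by \eqref{reach}, and Lemma \ref{l:net} supplies the nets. If $x$ is counted by $Y(t)$, then $\ip bv>t\sec\rho_\lambda$ for some $v\in\mathcal W_x$.

In the spherical case with $t>\cos\rho$ this is impossible for large $\lambda$, so $T_\lambda(t)=Q_\lambda(t)$ by \eqref{Y}. In the remaining cases of the theorem, \eqref{Y} and \eqref{LD} give $|T_\lambda(t)-Q_\lambda(t)|\le e^{-k(I(s_0)-o(1))}$.

\smallskip
\emph{Step 3: absence of cancellation.} Choose $L$ so that $\PP\{\|b\|>Lt\}\le e^{-k(I(s_0)+1)}$, and take $n$ from Lemma \ref{l:contract}. Choose $s_1\in(s_0,s_0+t/n)$ in the domain of $I$, with $I(s_1)<I(s_0)+1$. Put
\[
\mathcal G=\Big\{\|b\|\le Lt,\ \sup_{v\in\mathcal V_n}\ip bv\le s_1\Big\}.
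\]
Let $\mathcal N\ge1$ be the total number of critical points of $f_b$. It is independent of $\|b\|$, and $\E\mathcal N\le\lambda^C$. The set $\mathcal V_n$ has nets of polynomial size, so \eqref{LD} gives $\E[\mathcal N\one_{\mathcal G^c}]\le e^{-k(I(s_1)-o(1))}$.

On $\mathcal G$, Lemma \ref{l:contract} with $a=b/t$ shows that $\chi(A_\lambda(t))$ is the number of components of $A_\lambda(t)$. Off $\mathcal G$ we use $|\chi(A_\lambda(t))|\le\mathcal N$. Therefore
\begin{equation}\label{lower}
T_\lambda(t)-Q_\lambda(t)\ge\PP\{A_\lambda(t)\text{ has at least two components}\}-e^{-k(I(s_1)-o(1))}.
\end{equation}

\smallskip
\emph{Step 4: the lower bound.} Take $v=\sum c_j\gamma(z_j)$ from Lemma \ref{l:split}, with $\delta$ so small that $s_0+t\delta<s_1$. Fix $x\in M$ and put $v_\lambda=\sum c_j\iota_x(z_j)$. By \eqref{gram}, $\|v_\lambda\|\to\|v\|$, and $\ip{v_\lambda}{\iota_x(\cdot)}\to f_v$ locally uniformly.

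Write $b=\tau v_\lambda+b'$ with $b'\perp v_\lambda$. There is $\eps>0$ such that, for large $\lambda$, the set $A_\lambda(t)$ has at least two components whenever
\[
|\tau-t|<\eps\qquad\text{and}\qquad\max|f_{b'}|<\eps .
\]
Since $\tau\|v_\lambda\|$ is distributed as one coordinate of $b$, the first event has probability at least $e^{-k(I(t\|v\|)+o(1))}$. Given $\tau$, the second event has probability tending to $1$, uniformly in $\tau$. Indeed, $b'$ is the projection of $\xi$ onto $v_\lambda^\perp$, multiplied by $k^{-1/2}$ in the Gaussian case and scaled to a norm at most $1$ in the spherical case, so Lemma \ref{l:net} applies.

Now \eqref{lower} gives $T_\lambda(t)-Q_\lambda(t)\ge e^{-k(I(s_0+t\delta)+o(1))}$. Letting $\delta\to0$ completes the proof. \qed

\end{document}
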